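\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathbf P_{\ne0}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
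\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zakharov--Yukawa Gibbs dynamics in the full range]{Invariant Gibbs dynamics for the two-dimensional Zakharov--Yukawa system in the full range of couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Zakharov--Yukawa system on $\T^2$ with coupling $\jb{\nabla}^{2\g}$. Its Gibbs measure exists for $0\le\g<1$ and does not exist at $\g=1$. Seong constructed invariant dynamics for $\g<\frac13$. We prove almost sure global well-posedness and invariance of the Gibbs measure for every $0\le\g<1$. The solutions are unique in an explicit class, form a flow, and are the almost sure limits of the frequency-truncated solutions. We also prove nonlinear smoothing in the whole range. The proof is an energy estimate for the difference of two solutions. It is closed by Young integration and by random matrix bounds that use only the law of one solution at one time.
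\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Zakharov--Yukawa system}
We study the renormalized Zakharov--Yukawa system on $\T^2=(\R/2\pi\Z)^2$:
\begin{equation}\label{ZY0}
\begin{cases}
i\dt u+\Delta u=wu,\\
\dt^2w+D^2w=-D^{2\g}\NN(u),
\end{cases}
\qquad D=(1-\Delta)^{\frac12},\quad \NN(u)=\PP|u|^2 .
\end{equation}
Here $u$ is complex, $w$ is real, and $\PP$ removes the spatial mean. The family joins the Yukawa coupling $\g=0$ to the Zakharov coupling $\g=1$.

For the Zakharov system on the circle, the Gibbs measure goes back to Lebowitz, Rose and Speer \cite{LRS}, and its invariance to Bourgain \cite{BoZ}. On $\T^2$, Oh, Seong and Tolomeo \cite{OST} showed that the measure cannot be normalized at $\g=1$, even with a Wick-ordered mass cutoff. Seong \cite{S} constructed it for all $0\le\g<1$. He proved almost sure global well-posedness and invariance for $\g<\frac13$ \cite[Theorems 1.8 and 1.13]{S}, using a first order expansion and the random tensor estimates of Deng, Nahmod and Yue \cite{DNY2}. The range $\frac13\le\g<1$ was left open there, and we know of no later progress on it. In this paper we construct the dynamics in the whole range in which the measure exists.

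\subsection{The Gibbs measure}
With $W=w+iD^{-1}\dt w$, so that $w=\Re W$ and $\dt w=D\Im W$, the system becomes
\begin{equation}\label{ZY}
i\dt u+\Delta u=wu,\qquad i\dt W=DW+D^{2\g-1}\NN(u).
\end{equation}
We write $U=(u,W)$, $\HH^s=H^s\times H^{s-\g}$ and $\HH=\HH^{-1}$. Smooth solutions conserve $\|u\|_{L^2}$ and
\begin{equation}\label{Ham}
\|u\|_{H^1}^2+\tfrac12\|W\|_{H^{1-\g}}^2+\int_{\T^2}\NN(u)\,w\,dx,
\end{equation}
where $dx$ has total mass one. The quadratic part of \eqref{Ham} defines the Gaussian measure $\mu$, the law of
\[
u=\sum_{n\in\Z^2}\frac{g_n}{\jb n}e^{in\cdot x},\qquad W=\sqrt2\sum_{n\in\Z^2}\frac{g_n'}{\jb n^{1-\g}}e^{in\cdot x}.
\]
Here $g_n,g_n'$ are independent standard complex Gaussians. This is the Gaussian field of \cite{S} in the variables $(u,W)$. It lives on $\HH^{-s}$ for every $s>0$.

Let $\pi_R$ project onto the frequencies $|n|\le R$, and put
\[
m_R=\|\pi_Ru\|_{L^2}^2-\sum_{|n|\le R}\jb n^{-2},\qquad Q_R=\int_{\T^2}\NN(\pi_Ru)\,w\,dx .
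\]
For $\g<1$ these converge in $L^2(\mu)$ to limits $m$ and $Q$. Given a bounded, compactly supported Borel function $F\ge0$, not almost everywhere zero, the Gibbs measure is
\begin{equation}\label{Gibbs}
d\rho_F=Z_F^{-1}F(m)\,e^{-Q}\,d\mu .
\end{equation}
It is well defined by Lemma \ref{LEM:exp} below. The usual choice is $F=\ind_{[-\Lambda,\Lambda]}$.

\begin{remark}\label{REM:wick}
The potential in \eqref{Gibbs} is the one that matches \eqref{ZY0} and our normalization of $\mu$. In \cite{S} the potential is written with a factor $\frac12$ and with the Wick square $:\!|u|^2\!:\ =\NN(u)+m$. The Wick square belongs with the system in which $:\!|u|^2\!:$ replaces $\NN(u)$, and our results cover that system too. Indeed, it is obtained from \eqref{ZY0} by $(u,w)\mapsto(e^{imt}u,w-m)$. The shift $w\mapsto w-m$ sends $F(m)e^{m^2/2}e^{-Q}d\mu$ to $F(m)\exp(-\int :\!|u|^2\!:w)\,d\mu$, and the rotation $u\mapsto e^{imt}u$ preserves the latter measure.
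\end{remark}

\subsection{Invariant dynamics}
Both components are only distributions, so we first say what a solution is.

\begin{definition}\label{DEF:sol}
A \emph{solution} of \eqref{ZY} on an interval $I$ is a function $U\in C(I;\HH)$ with the following property. Each Fourier coefficient of $\pi_Mw\,\pi_Mu$ and of $\NN(\pi_Mu)$ converges in $L^1_{\rm loc}(I)$ as $M\to\infty$ through powers of two, and \eqref{ZY} holds coefficientwise with these limits as $wu$ and $\NN(u)$.
\end{definition}

For $R\in\N$ we also consider the truncated system
\begin{equation}\label{ZYR}
i\dt u+\Delta u=\pi_R(wu),\qquad u=\pi_Ru,\qquad i\dt W=DW+D^{2\g-1}\NN(u).
\end{equation}
For $R=\infty$ this means \eqref{ZY}. Given $U_0=(u_0,W_0)$, let $U^R=(u^R,W^R)$ be the solution of \eqref{ZYR} with data $(\pi_Ru_0,W_0)$. It is global, because the mass is conserved.

\begin{theorem}[Global well-posedness and invariance]\label{THM:1}
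Let $0\le\g<1$. There are a Borel set $\Sigma\subset\bigcap_{s>0}\HH^{-s}$ with $\mu(\Sigma)=1$ and a group of Borel maps $\Phi(t):\Sigma\to\Sigma$, $t\in\R$, with the following properties.
\begin{enumerate}
\item[(i)] For $U_0\in\Sigma$, the function $t\mapsto\Phi(t)U_0$ solves \eqref{ZY} with data $U_0$ and lies in $C(\R;\HH^{-s})$ for all $s>0$. On each compact interval $I\ni0$, it is the unique solution with these data in the class $\EE^\eta(I)$ of Definition~\ref{DEF:class}, where $\eta=\frac{1-\g}{100}$.
\item[(ii)] For $\mu$-almost every $U_0$, the whole sequence $U^R$ converges to $\Phi(\cdot)U_0$ in $C([-T,T];\HH^{-s})$ for all $T,s>0$.
\item[(iii)] Every Gibbs measure $\rho_F$ is invariant under $\Phi(t)$.
\item[(iv)] Let $U$ be a random global solution on any probability space. Suppose that for some $p>1$ the law of $U(t)$ has a density with respect to $\mu$ that is bounded in $L^p(\mu)$, locally uniformly in $t$. Then almost surely $U(0)\in\Sigma$ and $U(t)=\Phi(t)U(0)$ for all $t$.
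\end{enumerate}
\end{theorem}

By \cite{OST}, the Gibbs measure does not exist at $\g=1$, so the range cannot be enlarged to include that endpoint. Part (iv) shows in particular that, up to null sets, $\Phi$ is the only flow of solutions preserving $\rho_F$.

Our second result describes the solutions.

\begin{theorem}[Nonlinear smoothing]\label{THM:2}
Let $0\le\g<1$. For $\mu$-almost every $U_0$, the solution $(u,W)=\Phi(\cdot)U_0$ satisfies
\[
u-e^{-i\theta(t)}e^{it\Delta}u_0\in C(\R;H^s),\qquad W-e^{-itD}W_0\in C(\R;H^\ell)
\]
for all $s<\min(\frac12,1-\g)$ and $\ell<1-\frac32\g$. Here $\theta(t)=\int_0^t\ft w(r,0)\,dr$.
\end{theorem}

\begin{remark}
For $\g<\frac13$, the exponents in \cite[Theorem 1.8]{S} are $s<\frac14-\frac\g2$ and $\ell<1-2\g$. They are measured there in $X^{s,b}$ spaces, which we do not use. The phase $\theta$ is not displayed in \cite{S}. It is needed unless the mean of $w$ is removed, because $u_0\notin L^2$ almost surely. We do not claim that our exponent $\ell$ is optimal.
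\end{remark}

\subsection{On the proof}
The method of \cite{S} treats multiplication by the random wave as a perturbation. This requires counting lattice points $k$ near the curves $|n|^2-|n-k|^2\pm\jb k=\text{const}$, uniformly in $n$. We avoid the need for a sharp count. The difference of two solutions satisfies
\[
(i\dt+\Delta)(u_1-u_2)=w_1(u_1-u_2)+u_2(w_1-w_2).
\]
Since $w_1$ is real, the first term drops out of the $L^2$ energy up to a commutator, and the commutator gains a derivative after integration in time. The second term closes a loop through the wave equation, which is smoothing. We control this loop by one family of matrices, depending linearly on a single solution. On time intervals of length $N^{-\g}$, these matrices can be estimated at frequency $N$ from the law of the solution at a fixed time, and a line-by-line lattice count is enough. The resulting gain is a positive power of $N$ exactly when $\g<1$.

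Several ingredients come from earlier work. The use of invariance as an a priori bound, in order to prove convergence of truncated solutions, is due to Bourgain and Bulut \cite{BB}. Cancellation from a real potential was used by Bourgain \cite{Bo97} and by Deng, Nahmod and Yue \cite{DNY3} for the Hartree equation. Our commutator estimate is akin to the modified energies of Kishimoto \cite{Ki}. Young integration \cite{Y} in the interaction representation appears in \cite{Gu,CG}. Random matrix bounds in this subject go back to \cite{Bo96,DNY2}; see \cite{Ka} for their link with the noncommutative Khintchine inequality. Part (iv) of Theorem \ref{THM:1} is in the spirit of the DiPerna--Lions theory on Wiener space \cite{AF}.

\subsection{Organization of the paper}
Section \ref{SEC:2} collects preliminary lemmas. Section \ref{SEC:3} contains the deterministic stability estimate, and Section \ref{SEC:4} the probabilistic bounds that it requires. Theorems \ref{THM:1} and \ref{THM:2} are proved in Sections \ref{SEC:5} and \ref{SEC:6}.

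\section{Notations and preliminary lemmas}\label{SEC:2}

\subsection{Notations}
We fix $0\le\g<1$ and set
\[
\beta=\tfrac{1+\g}2,\qquad \eta=\tfrac{1-\g}{100},\qquad \sigma=5\eta,\qquad \delta=20\eta .
\]
The parameter $\eps$ ranges over $(0,\eta]$. Implicit constants may depend on $\g$, $\eps$ and on exponents of integrability. We write $\|\cdot\|$ for the $L^2(\T^2)$ norm and for the operator norm on $L^2(\T^2)$. Inner products are linear in the first entry.

The letters $K,L,M,N$ denote elements of $\{1,2,4,\dots\}$. We put $P_1=\pi_1$ and $P_N=\pi_N-\pi_{N/2}$ for $N\ge2$. Also $\wt u(t)=e^{-it\Delta}u(t)$. \emph{Throughout, $\tau<t$ are times in the interval under consideration, and $h=t-\tau\le1$.}

We use the moduli of continuity
\[
\omega_0(h)=h^{\frac12},\qquad \omega_N(h)=\min(1,N^\beta h+h^{\frac12}).
\]
They satisfy
\begin{equation}\label{om}
\omega_0\le\omega_N\le2N^{\frac\beta2}\omega_0,\qquad \omega_N\le\omega_{2N}\le2\omega_N .
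\end{equation}
Since $\g+\eps\le\beta(1-2\eta)$, we also have
\begin{equation}\label{amgm}
N^{\g+\eps}h^{1-\eta}\le(N^\beta h)^{1-2\eta}(h^{\frac12})^{2\eta}\le N^\beta h+h^{\frac12}.
\end{equation}
For a function $f$ on a time interval $I$ and $b>0$, define
\[
\|f\|_\omega=\sup_t\|f(t)\|+\sup_{\tau,t}\frac{\|f(t)-f(\tau)\|}{\omega(h)},\qquad
\|f\|_{Z^b(I)}=\sup_NN^{-b}\|P_Nf\|_{\omega_N}.
\]
At a fixed time we write $|f|_b=\sup_NN^{-b}\|P_Nf\|$. By \eqref{om}, $\|\pi_{32N}f\|_{\omega_N}\les N^b\|f\|_{Z^b}$.

\subsection{Young integration}
Let $\omega\in\{\omega_0,\omega_N\}$. A strongly continuous family $G(r)$ of operators on $L^2$ is called \emph{$(N,\omega)$-admissible of size $a$} if, for all $r,\tau,t$,
\[
\|G(r)\|\le aN^3,\qquad \Big\|\int_\tau^tG(r)\,dr\Big\|\le\frac{ah}{\omega(h)} .
\]

\begin{lemma}\label{LEM:young}
For such a family,
\begin{equation}\label{Y1}
\Big|\int_\tau^t\jb{Gf,g}\,dr-\Big\langle\Big(\int_\tau^tG\,dr\Big)f(\tau),g(\tau)\Big\rangle\Big|\les a\log(2N)\,h\,\|f\|_\omega\|g\|_\omega .
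\end{equation}
If $a\les AN^{-\delta}$, then
\begin{equation}\label{Y2}
\Big|\int_\tau^t\jb{Gf,g}\,dr\Big|\les AN^{-\frac\delta2}h^{\frac12+\eta}\|f\|_\omega\|g\|_\omega .
\end{equation}
\end{lemma}

Taking $g$ or $f$ constant in time gives bounds for $\|\int Gf\|$ and $\|\int G^*g\|$.

\begin{proof}
Assume $\|f\|_\omega=\|g\|_\omega=1$. Divide $[\tau,t]$ into $2^j$ equal intervals $J$, with left endpoints $r_J$, and let $I_j=\sum_J\jb{(\int_JG)f(r_J),g(r_J)}$. Then $I_j\to\int_\tau^t\jb{Gf,g}$. Only the right halves of the intervals contribute to $I_{j+1}-I_j$. With $h_j=2^{-j-1}h$, we get from \eqref{om}
\[
|I_{j+1}-I_j|\le2^j\min\Big(\frac{ah_j}{\omega(h_j)},aN^3h_j\Big)\,2\omega(h_j)\le ah\min(1,2N^42^{-\frac j2}).
\]
Summing in $j$ gives \eqref{Y1}. Hence $|\int_\tau^t\jb{Gf,g}|\les a\log(2N)h^{1/2}$. This integral is also at most $aN^3h$. The geometric mean with weights $1-2\eta$ and $2\eta$ gives \eqref{Y2}, since $6\eta<\delta/2$.
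\end{proof}

\subsection{Counting estimates}
Fix $K,L$, a sign $\pm$ and $h\in(0,1]$, and let $N=\max(K,L)$. For $n$ in the frequency support of $P_K$ and $k\ne0$ in that of $P_L$, put
\[
\varphi(n,k)=|n|^2-|n-k|^2\pm\jb k,\qquad c(n,k)=\jb{n-k}^{-2}\min(h,|\varphi(n,k)|^{-1})^2 .
\]
Set $c(n,k)=0$ for all other pairs.

\begin{lemma}\label{LEM:count}
We have
\begin{align}
\sup_k\sum_nc(n,k)+\sup_n\sum_kc(n,k)&\les\log(2N)\,N^{-1}(h^2+L^{-1}h),\label{C1}\\
\sum_{n,k}c(n,k)&\les\log(2N)\,N^{-1}Lh.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $N\ge100$. If the real numbers $x_i$ are $d$-separated, then
\begin{equation}\label{sep}
\sum_i\min(h,|x_i|^{-1})^2\les h^2+h/d .
\end{equation}
Write $j=n-k$, so that $|j|\le2N$.

\smallskip\noindent\textbf{Case 1:} $|j|\le N/8$. Then $|n|,|k|\ge3N/8$, so $L\sim N$ and $|\varphi|\gtrsim N^2$. Thus $c(n,k)\les\jb j^{-2}hN^{-2}$, and both bounds follow by summing in $j$.

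\smallskip\noindent\textbf{Case 2:} $|j|>N/8$. Now $\jb j^{-2}\les N^{-2}$.

Fix $k$. Then $\varphi=2j\cdot k+|k|^2\pm\jb k$. Choose a coordinate with $|k_i|\gtrsim L$. The admissible $j$ lie on $O(N)$ lines parallel to the $i$-th axis. On each line the values of $\varphi$ are separated by $\gtrsim L$. So \eqref{sep} gives the first bound in \eqref{C1}.

Fix $n$ instead. Then $\varphi=|n|^2-|j|^2\pm\jb{n-j}$. Split the $j$'s into four regions, in each of which $j_i>N/12$ or $-j_i>N/12$ for some $i$. There $|\partial_{j_i}\varphi|\ge2|j_i|-1\gtrsim N\ge L$. The same argument gives the second bound in \eqref{C1}.

For \eqref{C2}, fix $k$ and let $d(k)=\gcd(k_1,k_2)$. The product $j\cdot k$ lies in $d(k)\Z$ and takes each value $O(Nd(k)/L)$ times. By \eqref{sep}, the sum over $j$ is $\les N^{-1}L^{-1}d(k)h$. Finally, $\sum_{0<|k|\le L}d(k)\les L^2\log(2L)$.
\end{proof}

\subsection{Tools from stochastic analysis}
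We use hypercontractivity in its usual form: all $L^p$ norms, $2\le p<\infty$, of a Hilbert-valued Gaussian polynomial of bounded degree are comparable. The next lemma follows from \cite[Theorem 4.1.1]{Tr}.

\begin{lemma}\label{LEM:nck}
Let $T_j$ be finitely many complex matrices with at most $d$ rows and columns, and let $g_j$ be independent standard complex Gaussians. For $p<\infty$,
\[
\Big(\E\Big\|\sum_jg_jT_j\Big\|^p\Big)^{\frac1p}\les\sqrt{\log(2d)}\,\Big(\Big\|\sum_jT_jT_j^*\Big\|+\Big\|\sum_jT_j^*T_j\Big\|\Big)^{\frac12}.
\]
\end{lemma}

\begin{lemma}\label{LEM:comp}
Let $\xi,\xi'$ be centered Gaussian vectors in a finite-dimensional real space, with $\operatorname{Cov}\xi\le\lambda^2\operatorname{Cov}\xi'$. Then $\E\,\nu(\xi)^p\le\lambda^p\,\E\,\nu(\xi')^p$ for every seminorm $\nu$ and every $p\ge1$.
\end{lemma}

\begin{proof}
In law, $\lambda\xi'$ is $\xi$ plus an independent centered Gaussian vector. Apply Jensen's inequality.
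\end{proof}

The following is the only result that we take from \cite{S}.

\begin{lemma}\label{LEM:exp}
For $\Lambda>0$ and $p<\infty$, we have $\sup_R\|\ind_{\{|m_R|\le\Lambda\}}e^{\pm Q_R}\|_{L^p(\mu)}<\infty$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.5]{S}, for $0\le\g<1$ the functions
\[
\ind_{\{|m_R|\le\Lambda\}}\exp\Big(-\frac12\int :\!|\pi_Ru|^2\!:w\,dx\Big)
\]
are bounded in $L^p(\mu)$ uniformly in $R$, for every finite $p$. Since $p$ is arbitrary, the factor $\frac12$ can be dropped. The integral equals $Q_R+m_R\ft w(0)$, where $\ft w(0)$ is centered and independent of $(Q_R,m_R)$. Jensen's inequality removes the term $m_R\ft w(0)$. The symmetry $W\mapsto-W$ gives the other sign.
\end{proof}

\section{Deterministic stability}\label{SEC:3}

\subsection{The solution class}
For a space-time function $u$, define the finite-rank operators
\[
B^\pm_{K,L}[u](t)f=P_Ke^{-it\Delta}\Big(u(t)\,e^{\pm itD}D^{\g-\frac12}P_L\PP f\Big).
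\]
Whenever $B^\pm_{K,L}$ appears, $N$ stands for $\max(K,L)$. The operator depends only on $\pi_{2N}u$.

\begin{definition}\label{DEF:class}
Let $I$ be a compact interval. We denote by $\|U\|_{X^\eps(I)}$ the least $A$ such that, at all times in $I$ and for all frequencies and signs,
\begin{gather}
|\ft u(t,n)|\le A\jb n^{\eps-1},\qquad|\ft W(t,n)|\le A\jb n^{\g+\eps-1},\qquad\|P_MW(t)\|_{L^\infty}\le AM^{\g+\eps},\label{X1}\\
\Big\|\int_\tau^tB^\pm_{K,L}[u](r)\,dr\Big\|\le AN^{\eps-\frac12}\big(h^{\frac12}+N^{\frac\g2}h\big).\label{X2}
\end{gather}
The class $\EE^\eps(I)$ consists of the $U\in C(I;\HH)$ with
\[
\|U\|_{\EE^\eps(I)}:=\|U\|_{X^\eps(I)}+\|\wt u\|_{Z^\eps(I)}<\infty .
\]
\end{definition}

These norms are invariant under time translation, which only composes $\wt u$ and $B^\pm_{K,L}$ with unitary operators.

For a real function $b(t,x)$, let $V_b(t)=e^{-it\Delta}b(t)e^{it\Delta}$. This operator is self-adjoint. Given $w$, we write
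\[
V_K=V_{\pi_{16K}w},\qquad G_{K,L}=\pi_{2K}V_{P_Lw}\quad(L\ge32K).
\]

\begin{lemma}\label{LEM:adm}
Let $U$ solve \eqref{ZYR} for some $R\le\infty$, with $\|U\|_{X^\eps(I)}\le A$.
\begin{enumerate}
\item[(i)] $B^\pm_{K,L}[u]$ is $(N,\omega_N)$-admissible of size $O(AN^{-\delta})$.
\item[(ii)] Let $\chi\in C_c^\infty(\R)$, and let $b=\pi_{16N}w$ or $b=P_Nw$. Then $[\chi(D^2/N^2),V_b]$ is $(N,\omega_N)$-admissible of size $O(AN^{\g-1+\eps})$.
\item[(iii)] $G_{K,L}=G_{K,L}\pi_{2L}$, and this family is $(L,\omega_L)$-admissible of size $O(AL^{\g-1+\eps})$.
\end{enumerate}
\end{lemma}

Since $\g-1+\eps\le-\delta$, the estimate \eqref{Y2} applies to all three families.

\begin{proof}
(i) By \eqref{X1},
\begin{equation}\label{raw}
\|B^\pm_{K,L}[u](r)\|\les N^{\frac12}\|\pi_{2N}u(r)\|_{L^\infty}\les AN^2 .
\end{equation}
By \eqref{om}, the right side of \eqref{X2} multiplied by $\omega_N(h)/h$ is $\les AN^{\eps-\frac{1-\beta}2}\le AN^{-\delta}$.

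(ii) We have $\|b\|_{L^\infty}\les AN^{\g+\eps}$. From $\dt w=D\Im W$ and Bernstein's inequality, $\|\dt b\|_{L^\infty}\les AN^{1+\g+\eps}$. Put $T=\int_\tau^tV_b\,dr$. The identity $\dt V_b=-i[\Delta,V_b]+V_{\dt b}$ gives
\[
\|[\Delta,T]\|\les AN^{\g+\eps}(1+Nh).
\]
Write $\chi$ as a Fourier integral and use $\|[e^{i\lambda D^2},T]\|\le|\lambda|\,\|[\Delta,T]\|$. Together with the trivial bound on $\|T\|$, this yields
\[
\|[\chi(D^2/N^2),T]\|\les AN^{\g+\eps}\min(h,N^{-2}+N^{-1}h).
\]
Finally,
\[
\min(1,N^{-2}h^{-1}+N^{-1})\,\omega_N(h)\le N^{-1}+\min(1,N^{-2}h^{-1})(Nh+h^{\frac12})\le3N^{-1}.
\]

(iii) The operator $G_{K,L}$ has input frequencies in $L/4\le|n|\le2L$ and output frequencies in $|n|\le L/16$. Choose $\chi$ equal to $1$ on $[\frac1{16},5]$ and to $0$ on $(-\infty,\frac1{32}]$. Then $G_{K,L}=-\pi_{2K}[\chi(D^2/L^2),V_{P_Lw}]$, and (ii) applies.
\end{proof}

\subsection{The difference estimate}

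\begin{proposition}\label{PROP:stab}
Let $0\in I\subset[-T,T]$ and $R\le R_1,R_2\le\infty$. For $j=1,2$, let $U_j$ solve \eqref{ZYR} on $I$ with truncation $R_j$. Assume that
\[
W_1(0)=W_2(0),\quad\pi_Ru_1(0)=\pi_Ru_2(0),\quad\|U_j\|_{X^\eta(I)}\le A,\quad\|\wt u_j\|_{Z^\eta(I)}\le A'.
\]
Then
\[
\|U_1-U_2\|_{C(I;\HH)}\le C(A,T)\,A'R^{-\frac\sigma2}.
\]
In particular, $U_1=U_2$ if $R=\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the equations.} Put
\[
v=\wt u_1-\wt u_2,\qquad\zeta=e^{itD}D^{\frac12-\g}(W_1-W_2),\qquad\zeta^-=\zeta,\quad\zeta^+=\overline\zeta .
\]
The means of $W_1$ and $W_2$ solve the same linear equation with the same data, so $\zeta$ has mean zero.

Fix $n$. The $n$-th Fourier coefficient of $\pi_Mw_j\,(u_j-\pi_Mu_j)$ is a sum of $O_n(M)$ terms. By \eqref{X1}, each is $O_n(M^{\g-2+2\eta})$, so the coefficient tends to $0$ uniformly in time. The same is true for products of $\pi_Mu_j$ with the conjugate of $u_{j'}-\pi_Mu_{j'}$. Hence, coefficientwise in $L^1(I)$,
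\begin{align*}
w_1u_1-w_2u_2&=\lim_M\big(\pi_Mw_1\,(u_1-u_2)+u_2\,\pi_M(w_1-w_2)\big),\\
\NN(u_1)-\NN(u_2)&=\lim_M\PP\big(\overline{u_2}\,\pi_M(u_1-u_2)+u_1\,\overline{\pi_M(u_1-u_2)}\big).
\end{align*}
Form $V_K$ and $G_{K,L}$ from $w_1$. For $2K\le R$ the truncations do not affect $\pi_{2K}v$, and we obtain
\begin{equation}\label{eqv}
i\dt\pi_{2K}v=\pi_{2K}V_Kv+\sum_{L\ge32K}G_{K,L}v+\frac12\sum_{K'\le2K}\sum_{L,\pm}B^\pm_{K',L}[u_2]\zeta^\pm .
\end{equation}
For every $L$,
\begin{equation}\label{eqz}
i\dt P_L\zeta=\sum_K\Big(B^-_{K,L}[u_2]^*v+\overline{B^+_{K,L}[u_1]^*v}\Big).
\end{equation}

Let $J\subset I$ be an interval of length $T_0\le1$ and let $t_0\in J$. Put $Y=\|v\|_{Z^\sigma(J)}$ and $Y'=\|\zeta\|_{Z^\sigma(J)}$. Note that $Y\le2A'$ is finite.

\smallskip\noindent\textbf{Step 2: the wave component.} Apply \eqref{Y2} and Lemma \ref{LEM:adm}\,(i) to \eqref{eqz}. Since $\sigma<\delta/2$,
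\[
\|P_L(\zeta(t)-\zeta(\tau))\|\les Ah^{\frac12+\eta}\sum_K\max(K,L)^{-\frac\delta2}K^\sigma Y\les Ah^{\frac12+\eta}Y.
\]
Therefore
\begin{equation}\label{S1}
Y'\les|\zeta(t_0)|_\sigma+AT_0^\eta Y .
\end{equation}
In particular, $Y'$ is finite when $|\zeta(t_0)|_\sigma$ is.

\smallskip\noindent\textbf{Step 3: increments of $v$.} Let $2K\le R$. The first term on the right of \eqref{eqv} involves only $\pi_{32K}v$, so its norm is $\les AK^{\g+\eta+\sigma}Y$. The two series are summed as in Step 2, using Lemma \ref{LEM:adm}\,(i) and (iii). With \eqref{amgm}, this gives
\begin{equation}\label{S2}
\|P_K(v(t)-v(\tau))\|\les AT_0^\eta K^\sigma(K^\beta h+h^{\frac12})(Y+Y').
\end{equation}

\smallskip\noindent\textbf{Step 4: the energy estimate.} Fix a smooth $\chi\ge0$, supported in $(\frac18,4)$ and equal to $1$ on $[\frac14,2]$. Let $\chi_K=\chi(D^2/K^2)$ and $\Pi_K=P_{K/2}+P_K+P_{2K}$, where $P_{1/2}=0$. Then $P_K\le\chi_K=\chi_K\Pi_K$.

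Let $2K\le R$, and denote by $\mathcal B$ the last series in \eqref{eqv}, including its prefactor. Because $V_K$ is self-adjoint,
\begin{equation}\label{energy}
\frac d{dt}\jb{\chi_Kv,v}=-i\big\langle[\chi_K,V_K]\pi_{32K}v,\pi_{32K}v\big\rangle+2\Im\Big\langle\sum_{L\ge32K}G_{K,L}v+\mathcal B,\ \chi_Kv\Big\rangle .
\end{equation}
By Lemma \ref{LEM:adm}, we can apply \eqref{Y2} to every term. The series converge because $\sigma<\delta/2$. We find
\begin{equation}\label{S3}
\sup_{t\in J}\|P_Kv(t)\|^2\les K^{2\sigma}\Big(|v(t_0)|_\sigma^2+AT_0^{\frac12}Y(Y+Y')\Big).
\end{equation}

\smallskip\noindent\textbf{Step 5: conclusion.} For $2K>R$ we use the a priori bound
\[
K^{-\sigma}\|P_Kv\|_{\omega_K}\le2A'K^{\eta-\sigma}\les A'R^{-\frac\sigma2}.
\]
For $2K\le R$, we bound the increments of $P_Kv$ by \eqref{S2} if $\omega_K(h)<1$, and by \eqref{S3} otherwise. Together with \eqref{S1} and \eqref{S3}, this gives
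\[
Y+Y'\les|v(t_0)|_\sigma+|\zeta(t_0)|_\sigma+A'R^{-\frac\sigma2}+\big(AT_0^\eta+A^{\frac12}T_0^{\frac14}\big)(Y+Y').
\]
For $T_0=T_0(A)$ small, the last term can be absorbed. At time $0$ we have $\zeta(0)=0$ and $|v(0)|_\sigma\les A'R^{-\sigma/2}$. Now iterate over $O(1+T/T_0)$ intervals, and use $\|U_1-U_2\|_\HH\les|v|_\sigma+|\zeta|_\sigma$.
\end{proof}

\section{Random matrix estimates}\label{SEC:4}

\subsection{Gaussian estimates at a fixed time}
In this subsection $(u,W)$ has law $\mu$. We write $u_R=\pi_Ru$ for $R\in\N\cup\{\infty\}$. All bounds are uniform in $R$ and hold for every finite $p\ge2$.

Gaussian moment bounds at a point, followed by Bernstein's inequality, give
\begin{equation}\label{G1}
\|\pi_Nu_R\|_{L^p(\mu;L^\infty)}\les N^\eps,\qquad\|\pi_NW\|_{L^p(\mu;L^\infty)}\les N^{\g+\eps}.
\end{equation}
The $n$-th Fourier coefficients of $wu_R$ and $\NN(u_R)$ are orthogonal series. Their variances are at most
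\[
\sum_k\jb k^{2\g-2}\jb{n-k}^{-2}\qquad\text{and}\qquad\sum_k\jb k^{-2}\jb{n+k}^{-2},
\]
respectively. By hypercontractivity, the coefficients of $\NN(u_R)$ are bounded in $L^p(\mu)$ uniformly in $n$, and
\begin{equation}\label{G2}
\big\|\big(wu_R-\pi_Mw\,\pi_Mu_R\big)^{\wedge}(n)\big\|_{L^p(\mu)}+\big\|\big(\NN(u_R)-\NN(\pi_Mu_R)\big)^{\wedge}(n)\big\|_{L^p(\mu)}\les_nM^{\g-1}.
\end{equation}
For $R=\infty$, this defines $wu$ and $\NN(u)$ as limits, in $L^p(\mu)$ and almost surely along dyadic $M$.

The next lemma says that, below frequency $N$, the product $wu$ is no larger than $N^{\g+\eps}u$ in any seminorm.

\begin{lemma}\label{LEM:prod}
Let $\nu$ be a seminorm on $\pi_NL^2$. With constants independent of $\nu$,
\[
\|\nu(\pi_Nu_R)\|_{L^p(\mu)}\le\|\nu(\pi_Nu)\|_{L^p(\mu)},\qquad
\|\nu(\pi_N\pi_R(wu_R))\|_{L^p(\mu)}\les N^{\g+\eps}\|\nu(\pi_Nu)\|_{L^p(\mu)}.
\]
\end{lemma}

\begin{proof}
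The first bound follows from Lemma \ref{LEM:comp}. For the second, write
\[
wu_R=\sum_M\Big(P_Mw\cdot\pi_Mu_R+(\pi_M-P_M)w\cdot P_Mu_R\Big),
\]
and apply $D\pi_N\pi_R$ to each term. Given $u$, the first term is the image of the real white noise $D^{1-\g}w$ under a linear map of norm
\[
\les\min(M,N)\,M^{\g-1}\|\pi_Mu_R\|_{L^\infty}.
\]
Given $W$, the second is the image of the complex white noise $Du$ under a linear map of norm
\[
\les\min(M,N)\,M^{-1}\|(\pi_M-P_M)w\|_{L^\infty}.
\]
The covariance of $D\pi_Nu$ is half the identity of $\pi_NL^2$. So we can apply Lemma \ref{LEM:comp} conditionally, with the seminorm $\nu(D^{-1}\cdot)$, and then use \eqref{G1}. The resulting factor is $\sum_M\min(M,N)M^{\g-1+\eps}\les N^{\g+\eps}$.
\end{proof}

For fixed $K,L$ and sign, define a seminorm on $\pi_{2N}L^2$ by
\[
\nu_h(f)=\Big\|\int_0^hB^\pm_{K,L}[e^{i(\cdot)\Delta}f](r)\,dr\Big\|.
\]

\begin{lemma}\label{LEM:mat}
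For $0<h\le1$,
\[
\|\nu_h(u)\|_{L^p(\mu)}\les N^{\eps-\frac12}\big(L^{\g-1}h^{\frac12}+L^{\g-\frac12}h\big)\le N^{\eps-\frac12}\big(h^{\frac12}+N^{\frac\g2}h\big).
\]
\end{lemma}

\begin{proof}
The operator is $\sum_jg_jT_j$. For $n$ and $k\ne0$ in the supports of $P_K$ and $P_L$, the matrix $T_j$ has entries
\[
T_j(n,k)=\ind_{\{n-k=j\}}\jb j^{-1}\jb k^{\g-\frac12}\int_0^he^{ir\varphi(n,k)}\,dr .
\]
The matrices $\sum_jT_jT_j^*$ and $\sum_jT_j^*T_j$ are diagonal. Their entries are bounded by $L^{2\g-1}$ times the row and column sums of $c(n,k)$, up to a constant. Apply Lemma \ref{LEM:nck} and \eqref{C1}.
\end{proof}

\subsection{Bounds for random solutions}
Let $R\le\infty$. Let $U$ be a random solution of \eqref{ZYR} on $I=[-T,T]$, defined on a measure space of total mass at most one. We assume that, for some $C_0$ and some $q\in[1,\infty)$,
\begin{equation}\label{H}
\E f(U(t))\le C_0\,\|f(\pi_Ru_0,W_0)\|_{L^q(d\mu(U_0))}
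\end{equation}
for all $t\in I$ and all Borel functions $f\ge0$. Thus each $L^p$ bound of the previous subsection holds for $U(t)$, uniformly in $t$. If $R=\infty$, the law of $U(t)$ is absolutely continuous with respect to $\mu$. So the products in Definition \ref{DEF:sol} agree almost everywhere with those in \eqref{G2}.

\begin{proposition}\label{PROP:prob}
Under \eqref{H}, for all $\eps\in(0,\eta]$ and $p<\infty$,
\[
\E\|U\|_{\EE^\eps(I)}^p\le C(\eps,p,T,C_0,q),
\]
uniformly in $R$.
\end{proposition}

\begin{proof}
We denote by $\Xi$ various random constants, all of whose moments are bounded in this way. If a bound at scale $N$ holds in every $L^p$ and for every $\eps$, then it holds for all scales at once with such a constant. Indeed, we can use it with $\eps/2$ and sum over the dyadic scales.

\smallskip\noindent\textbf{Step 1: time regularity.} Let $\Gamma=\pi_R(wu)$. Lemma \ref{LEM:prod} with $\nu=\|\cdot\|$, and the bound on the coefficients of $\NN(u_R)$, give
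\[
\|\pi_N\Gamma\|_{L^{1/\eta}(I;L^2)}\le\Xi N^{\g+\eps},\qquad\|\pi_N\NN(u)\|_{L^{1/\eta}(I;L^2)}\le\Xi N^2 .
\]
By the equation, H\"older's inequality and \eqref{amgm},
\begin{equation}\label{P1}
\|P_N(\wt u(t)-\wt u(\tau))\|\le\Xi\,(N^\beta h+h^{\frac12}).
\end{equation}
The equations also give, for an absolute constant $C$,
\begin{equation}\label{P2}
\|\pi_NU(t)\|\le\Xi N^C,\qquad\|\pi_N(U(t)-U(\tau))\|\le\Xi N^Ch^{\frac12}.
\end{equation}

\smallskip\noindent\textbf{Step 2: suprema in time.} At each fixed time, the bounds \eqref{X1} hold in every $L^p$, by \eqref{H} and \eqref{G1}. By \eqref{P2}, at scale $N$ it suffices to verify them on a time grid of mesh $N^{-C'}$, with $C'$ large. The maximum over the grid and over the $O(N^2)$ frequencies costs a factor $N^{(C'+2)/p}$ in $L^p$. This is harmless for large $p$. So \eqref{X1} holds with $A=\Xi$. With \eqref{P1}, we also get $\|\wt u\|_{Z^\eps(I)}\le\Xi$.

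\smallskip\noindent\textbf{Step 3: the operators.} Fix $\tau<t$. Insert Duhamel's formula
\[
u(r)=e^{i(r-\tau)\Delta}u(\tau)-i\int_\tau^re^{i(r-r')\Delta}\Gamma(r')\,dr'
\]
into $B^\pm_{K,L}[u]$ and exchange the integrals. Time translation does not change operator norms, so
\[
\Big\|\int_\tau^tB^\pm_{K,L}[u]\,dr\Big\|\le\nu_h(u(\tau))+\int_\tau^t\nu_{t-r'}(\Gamma(r'))\,dr' .
\]
Each term on the right involves the solution at one time only. Suppose $h\le N^{-\g}$. By \eqref{H} and Lemmas \ref{LEM:prod} and \ref{LEM:mat}, the right side has $L^p$ norm
\[
\les(1+hN^{\g+\eps})N^{\eps-\frac12}h^{\frac12}\les N^{2\eps-\frac12}h^{\frac12}.
\]
For larger $h$, divide $[\tau,t]$ into $O(hN^\g)$ intervals of length at most $N^{-\g}$. In both cases we get the bound $N^{2\eps-\frac12}(h^{\frac12}+N^{\frac\g2}h)$ in $L^p$, and $\eps$ is arbitrary.

It remains to take the supremum over $\tau$ and $t$. By Step 2, \eqref{raw} holds with $A=\Xi$. This already gives \eqref{X2} when $h\le N^{-5}$. When $h>N^{-5}$, move $\tau$ and $t$ inward to a grid of mesh $N^{-5}$. The error is $\Xi N^{-3}\le\Xi N^{-\frac12}h^{\frac12}$. The maximum over pairs of grid points costs $N^{10/p}$ in $L^p$. Hence \eqref{X2} holds with $A=\Xi$.
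\end{proof}

\section{Global well-posedness and invariance of the Gibbs measure}\label{SEC:5}

We now prove Theorem \ref{THM:1}. The data $U_0$ have law $\mu$, and $I=[-T,T]$ with $T$ arbitrary.

\subsection{The truncated system}
The system \eqref{ZYR} is a divergence-free ordinary differential equation for $(u,\pi_{2R}W)$, together with the linear evolution of the remaining modes of $W$. The former conserves the mass and the energy \eqref{Ham} of $(u,\pi_{2R}W)$. The latter preserves the Gaussian law of those modes. By Liouville's theorem, for Borel $f\ge0$,
\begin{equation}\label{invR}
\int f(U^R(t))\,F(m_R)e^{-Q_R}\,d\mu=\int f(\pi_Ru_0,W_0)\,F(m_R)e^{-Q_R}\,d\mu .
\end{equation}

The sequence $m_R$ is a martingale bounded in $L^2(\mu)$. So the events $\Omega_\Lambda=\{\sup_R|m_R|\le\Lambda\}$ increase to a set of full measure. By the Cauchy--Schwarz inequality, \eqref{invR} and Lemma \ref{LEM:exp},
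\begin{align*}
\int_{\Omega_\Lambda}f(U^R(t))\,d\mu
&\le\Big(\int_{|m_R|\le\Lambda}e^{Q_R}d\mu\Big)^{\frac12}\Big(\int_{|m_R|\le\Lambda}f(\pi_Ru_0,W_0)^2e^{-Q_R}d\mu\Big)^{\frac12}\\
&\le C_\Lambda\|f(\pi_Ru_0,W_0)\|_{L^4(\mu)} .
\end{align*}
Thus $U^R$ satisfies \eqref{H} on $\Omega_\Lambda$, uniformly in $R$. Proposition \ref{PROP:prob} gives
\begin{equation}\label{mom}
\sup_R\int_{\Omega_\Lambda}\|U^R\|_{\EE^\eps(I)}^p\,d\mu<\infty\qquad\text{for all }\eps,p,\Lambda .
\end{equation}

\subsection{Existence, uniqueness and the flow}
By \eqref{mom}, the norms $\|U^R\|_{\EE^\eta(I)}$ are bounded in probability. By Proposition \ref{PROP:stab}, the sequence $U^R$ is then Cauchy in probability in $C(I;\HH)$. As $T$ is arbitrary, it has a limit $U\in C(\R;\HH)$, with $U(0)=U_0$.

The limit satisfies \eqref{H} on $\Omega_\Lambda$, with $R=\infty$ and $q=4$. For bounded continuous $f$, this follows by letting $R\to\infty$. It extends to Borel $f$ by approximation in $L^4$ of the sum of $\mu$ and the law of $U(t)$.

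By \eqref{G2} and \eqref{H}, the truncated products of $U$ in Definition \ref{DEF:sol} converge in $L^1(I)$ almost surely. For the same reason, each Fourier coefficient of the nonlinearities of $U^R$ differs from its truncation at level $M$ by $O(M^{\g-1})$ in $L^1(\Omega_\Lambda\times I)$, uniformly in $R$. Let $R\to\infty$ and then $M\to\infty$ in the integrated equations. We find that $U$ is almost surely a solution. By Proposition \ref{PROP:prob}, almost surely $U\in\EE^\eps(I)$ for all $\eps$ and $T$.

Let $\mathcal S$ be the set of global solutions that belong to $\EE^\eps([-T,T])$ for all $\eps$ and $T$. It is a Borel subset of the Polish space $C(\R;\HH)$, and it is invariant under time translation. Its elements are continuous in every $\HH^{-s}$, $s>0$, by \eqref{X1} and interpolation. The continuous map $U\mapsto U(0)$ is injective on $\mathcal S$, by Proposition \ref{PROP:stab}. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, its image $\Sigma$ is Borel and its inverse is Borel.

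We have shown that $\mu(\Sigma)=1$. Define $\Phi(t)U(0)=U(t)$ for $U\in\mathcal S$. Translation invariance and uniqueness show that the maps $\Phi(t)$ form a group on $\Sigma$. With Proposition \ref{PROP:stab}, this proves (i).

A random solution as in (iv) satisfies \eqref{H}, by H\"older's inequality. By Proposition \ref{PROP:prob}, it lies in $\mathcal S$ almost surely. This proves (iv).

\subsection{Almost sure convergence}
By \eqref{mom} and the Borel--Cantelli lemma, the following holds almost surely: for all $\eps,\kappa>0$,
\begin{equation}\label{BC}
\|U^R\|_{\EE^\eps(I)}\le R^\kappa\qquad\text{for all large }R.
\end{equation}
Fix data for which this holds and $U\in\mathcal S$. Splitting Definition \ref{DEF:class} at a frequency $N_0$, and using Bernstein's inequality below $N_0$, we have on any subinterval $J\subset I$
\begin{equation}\label{interp}
\|U^R-U\|_{X^\eta(J)}\les N_0^3\|U^R-U\|_{C(J;\HH)}+N_0^{-\frac\eta2}\|U^R-U\|_{X^{\eta/2}(J)} .
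\end{equation}

Let $J=[-t_R,t_R]$ be the largest symmetric subinterval of $I$ on which $\|U^R-U\|_\HH\le R^{-\sigma/4}$. For large $R$ we have $t_R>0$, since $\|u_0-\pi_Ru_0\|_{H^{-1}}\les R^{-1/2}$. Take $N_0=R^{\sigma/16}$ in \eqref{interp}, and use \eqref{BC} with $\eps=\eta/2$ and $\kappa=\sigma\eta/64$. For large $R$, this gives
\[
\|U^R\|_{X^\eta(J)}\le\|U\|_{X^\eta(I)}+1 .
\]
Proposition \ref{PROP:stab} now yields $\|U^R-U\|_{C(J;\HH)}\les R^{\kappa-\sigma/2}$, with a constant independent of $R$. For large $R$ this is strictly less than $R^{-\sigma/4}$, so $t_R=T$ by continuity.

Thus $\|U^R-U\|_{C(I;\HH)}\le R^{-\sigma/4}$ for all large $R$. Interpolate this with the bound in $\HH^{-2\eps}$ that follows from \eqref{BC}, taking $\eps$ and $\kappa$ small. This proves (ii).

\subsection{Invariance}
Let $F$ be continuous with compact support, and let $f$ be bounded and continuous on $\HH$. The densities $F(m_R)e^{-Q_R}$ converge in probability and are bounded in $L^2(\mu)$, by Lemma \ref{LEM:exp}. So they converge in $L^1(\mu)$. Letting $R\to\infty$ in \eqref{invR}, we obtain
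\[
\int f(\Phi(t)U_0)\,F(m)e^{-Q}\,d\mu=\int f(U_0)\,F(m)e^{-Q}\,d\mu .
\]
A monotone class argument extends this to bounded Borel $f$ and to bounded, compactly supported Borel $F$. This proves (iii) and completes the proof of Theorem \ref{THM:1}.\qed

\section{Nonlinear smoothing}\label{SEC:6}

We prove Theorem \ref{THM:2}. Let $\alpha=\min(\frac12,1-\g)$, and fix $\eps$ and $I=[-T,T]$. In this section, implicit constants are random and almost surely finite. Put
\[
y=e^{i\theta}\wt u,\qquad\psi=\psi^-=e^{itD}D^{\frac12-\g}W,\qquad\psi^+=\overline\psi,\qquad z_\tau(r)=e^{i(r-\tau)\Delta}u(\tau).
\]
Since $\theta$ is Lipschitz, $y\in Z^\eps(I)$. As in \eqref{eqz},
\begin{equation}\label{eqpsi}
i\dt P_L\psi=\sum_KB^-_{K,L}[u]^*\wt u .
\end{equation}
So \eqref{Y2} gives, uniformly in $L$,
\begin{equation}\label{N1}
\|P_L(\psi(t)-\psi(\tau))\|\les h^{\frac12}.
\end{equation}

\subsection{Linear solutions started at an arbitrary time}

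\begin{lemma}\label{LEM:lin}
Almost surely, for all $K,L$, all $\tau\in I$ and all $\tau\le t_1<t_2\le\tau+1$,
\[
\Big\|\int_{t_1}^{t_2}B^\pm_{K,L}[z_\tau]\,dr\Big\|+\Big\|\int_{t_1}^{t_2}B^\pm_{K,L}[z_\tau]\psi^\pm(\tau)\,dr\Big\|\les N^{\eps-\alpha}(t_2-t_1)^{\frac12}.
\]
Both integrands have norm $\les N^2$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{X1}. For fixed times, both terms are functions of $U(\tau)$. By \eqref{H}, it suffices to bound their moments under $\mu$. Write $h'=t_2-t_1$.

For the first term, use Lemma \ref{LEM:mat}, the invariance of $\mu$ under the linear flow, and $N^{-\frac12}L^{\g-\frac12}\le N^{-\alpha}$. The second term is a second order Gaussian polynomial. By the independence of $u$ and $W$, and by \eqref{C2} with $h'$ in place of $h$, its second moment is
\[
\les L^{2\g-2}\sum_{n,k}c(n,k)\les\log(2N)\,N^{-1}L^{2\g-1}h'\le\log(2N)\,N^{-2\alpha}h'.
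\]
Hypercontractivity gives the higher moments.

To treat all times at once, note that the case $h'\le N^{-5}$ follows from the bound on the integrands. Otherwise, by \eqref{P2}, we can replace $\tau,t_1,t_2$ by points of a grid of mesh $N^{-C}$, with $C$ large. We conclude as in the proof of Proposition \ref{PROP:prob}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}
Set
\[
S_K=\sup_{\tau,t}h^{-\frac12}\|P_K(y(t)-y(\tau))\|,\qquad S_K^*=S_{K/2}+S_K+S_{2K},
\]
with $S_{1/2}=0$. By \eqref{om}, we have $S_K\les K$.

Fix $\tau$ and let $v=y-y(\tau)$ on $[\tau,t]$. The phase removes the mean of $w$ from the equation, so $i\dt y=V_{\PP w}\,y$. Splitting $y=v+y(\tau)$, we see that \eqref{energy} holds for $v$, now with
\[
\mathcal B=\frac12e^{i\theta(\tau)}\sum_{K'\le2K}\sum_{L,\pm}B^\pm_{K',L}[z_\tau]\psi^\pm .
\]
We integrate \eqref{energy} over $[\tau,t]$ and apply \eqref{Y1} to each term. The term frozen at time $\tau$ in \eqref{Y1} always vanishes, because $v(\tau)=0$. We have
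\[
\|\Pi_Kv\|_{\omega_0}\les S_K^*,\qquad\|\pi_{32M}v\|_{\omega_M}\les M^\eps .
\]

\smallskip\noindent\textbf{The terms with $V_K$ and $G_{K,L}$.} Since $(1-\Pi_K)[\chi_K,V_K](1-\Pi_K)=0$, we can split the commutator term into two pieces, each containing a factor $\Pi_Kv$. The terms with $G_{K,L}$ contain the factor $\chi_Kv$. By Lemma \ref{LEM:adm}\,(ii) and (iii), their total contribution is
\[
\les hK^{\g-1+3\eps}S_K^* .
\]

\smallskip\noindent\textbf{The terms in $\mathcal B$.} Only $K'\in\{K/2,K,2K\}$ contribute. Write $\psi^\pm=\psi^\pm(\tau)+(\psi^\pm-\psi^\pm(\tau))$, and let $N=\max(K',L)$.

By Lemma \ref{LEM:lin}, the family $B^\pm_{K',L}[z_\tau]$ is $(N,\omega_0)$-admissible of size $O(N^{\eps-\alpha})$. We apply it to $P_L(\psi^\pm-\psi^\pm(\tau))$, whose $\omega_0$ norm is $O(1)$ by \eqref{N1}. By the same lemma, the rank one family $f\mapsto\ft f(0)B^\pm_{K',L}[z_\tau]\psi^\pm(\tau)$ is admissible of the same size. We apply it to $f=1$. Summing in $L$, the total contribution is
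\[
\les hK^{3\eps-\alpha}S_K^* .
\]

\smallskip
Since $\alpha\le1-\g$, we have proved that $\|P_Kv(t)\|^2\les hK^{3\eps-\alpha}S_K^*$. Taking the supremum over $\tau$ and $t$ gives
\[
S_K^2\les K^{3\eps-\alpha}S_K^* .
\]
Thus a bound $S_K\les K^b$ improves to $S_K\les K^{(b+3\eps-\alpha)/2}$. Finitely many iterations give $S_K\les K^{4\eps-\alpha}$. As $\eps$ is arbitrary, $y-u_0\in C(I;H^s)$ for all $s<\alpha$. This is the claim for $u$.

In particular, $\|P_K\wt u\|_{\omega_0}\les K^\eps$. By \eqref{X2}, the family $B^-_{K,L}[u]$ is $(N,\omega_0)$-admissible of size $O(N^{\eps-\frac{1-\g}2})$. So \eqref{eqpsi} and \eqref{Y1} give
\[
\|P_L(\psi(t)-\psi(\tau))\|\les h^{\frac12}L^{4\eps-\frac{1-\g}2}.
\]
Since $W-e^{-itD}W_0=e^{-itD}D^{\g-\frac12}(\psi-\psi(0))$, this difference lies in $C(I;H^\ell)$ for all $\ell<\frac12-\g+\frac{1-\g}2=1-\frac32\g$. This completes the proof.\qed

\end{document}
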